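# The Cartier operator and Tate's symplecticity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Milne–Artin–Tate pairing on the Brauer group of a surface over a finite field is alternating. In characteristic 2, the Wu formula at the heart of the problem follows from one identity for the Cartier operator. We also prove the generalization to higher Brauer groups, in every characteristic, by classical methods.

## 1. Introduction

Let $X$ be a smooth, proper, geometrically connected variety of dimension $2d\ge2$ over a finite field $k$ of characteristic $p$. Put $\mathrm{Br}^d(X)=H^{2d+1}_{\text{ét}}(X,\mathbf Z(d))$. For a surface this is the Brauer group. The subscript "nd" denotes the quotient by the maximal divisible subgroup.

**Theorem.** *The Milne–Artin–Tate pairing on $\mathrm{Br}^d(X)_{\rm nd}$ is non-degenerate and alternating. In particular, every primary component of this group has square order.*

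The case $d=1$ is Tate's 1966 conjecture and the main theorem of Carmeli and Feng [CF]. The case $d>1$ is their generalization.

**Previous results.** For surfaces, Artin–Tate [Ta] and Milne [Mi] constructed the pairing and showed that it is non-degenerate and skew-symmetric. Square order was proved for odd $p$ by Urabe [Ur], and in higher dimension by Jahn [Ja]. Liu–Lorenzini–Raynaud [LLR] proved it for surfaces with finite Brauer group. Feng [Fe] proved alternation for projective $X$ and odd $p$, using relative étale homotopy theory.

For $p=2$, the only proof I know, even for surfaces, is that of [CF]. It constructs syntomic Steenrod operations from perfectoid geometry and motivic spectra. It then compares them with $E_\infty$ operations and proves a duality for spectral prismatic $F$-gauges.

**What is new.** The statement is not new; the proof is. We keep the strategy of [Fe, CF], which has its origin in work of Zarhin and Urabe. The self-pairing is a Steenrod square, and a Wu formula identifies that square with multiplication by an integral class. The difficulty is the Wu formula, which we prove directly in characteristic 2.

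- Sections 2–4 contain the entire proof for surfaces, and for all $d$ when $p$ is odd. The key new step is §3.
- Section 5 is needed only when $p=2$ and $d\ge2$. It uses coherent cohomology and a duality theorem of Kato from 1986.

No result of [CF] or [Fe] is used.

## 2. Reduction to a statement modulo 2

Fix a prime $\ell$. For $\ell\ne p$, put $M_n(r)=\mathbf Z/\ell^n(r)=\mu_{\ell^n}^{\otimes r}$. For $\ell=p$, put $M_n(r)=W_n\Omega^r_{\log}$ and $\mathbf Z/p^n(r)=M_n(r)[-r]$. We use the following standard facts; for $\ell=p$ see [Il, CSS, Mi, Gr].

- There are exact sequences of étale sheaves $0\to M_m(r)\to M_{m+n}(r)\to M_n(r)\to0$.
- The groups $H^i(X,\mathbf Z/\ell^n(r))$ are finite. There are compatible traces $\int:H^{4d+1}(X,\mathbf Z/\ell^n(2d))\cong\mathbf Z/\ell^n$, for which cup product is a perfect pairing. In particular $H^{4d+2}(X,\mathbf Z_\ell(2d))=0$.
- Vector bundles have Chern classes in $H^{2r}(X,\mathbf Z_\ell(r))$.

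The $\ell$-primary part of $\mathrm{Br}^d(X)_{\rm nd}$ is $H^{2d}(X,\mathbf Q_\ell/\mathbf Z_\ell(d))_{\rm nd}$. The boundary map $\beta$ identifies it with $H^{2d+1}(X,\mathbf Z_\ell(d))_{\rm tors}$. The pairing is defined by
$$\langle b,b'\rangle=\int b\cup\beta b'.$$
It is non-degenerate by duality, so we must show that $\langle b,b\rangle=0$.

Let $G^\bullet(F)$ denote the global sections of the cosimplicial Godement resolution of an étale sheaf $F$. This functor is defined on sheaves of sets and preserves finite limits. On abelian sheaves it is exact and computes cohomology. Steenrod's formulas [St] define products $\cup=\cup_0,\cup_1,\dots$ on these cochains.

Put $e=2d$ if $\ell\ne p$, and $e=d$ if $\ell=p$. The product on $M_n(d)$ is $(-1)^e$-symmetric. For cochains $a,a'$ of degrees $i,j$, we therefore have
$$\delta(a\cup_1a')=\delta a\cup_1a'+(-1)^ia\cup_1\delta a'+(-1)^{i+j+1}\bigl(a\cup a'-(-1)^{e+ij}a'\cup a\bigr).\tag{1}$$

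The next lemma is the analogue of a classical formula for linking forms; compare [Br, Fe, CF].

**Lemma 1.** *If $\ell$ is odd, then $\langle b,b\rangle=0$. If $\ell=2$ and $\bar x$ is the reduction of $\beta b$ modulo 2, then $\langle b,b\rangle=\frac12\int\bar x\cup_1\bar x$.*

*Proof.* Work in the torsion-free complexes $\varprojlim_nG^\bullet(M_n(r))$. Represent $b$ by $\ell^{-n}u$, where $u$ has degree $e$ and $\delta u=\ell^nx$. Then $x$ represents $\beta b$.

Since $H^{4d+2}(X,\mathbf Z_\ell(2d))=0$, we can write $x\cup x=\delta w$. The cochains
$$\alpha=u\cup x-\ell^nw,\qquad \alpha'=-(-1)^e x\cup u-\ell^nw,\qquad \gamma=x\cup_1x+2w$$
are cocycles. The Leibniz rule and (1) give
$$\delta(u\cup u)=(-1)^e\ell^n(\alpha-\alpha'),\qquad \delta(u\cup_1x)=\alpha+\alpha'+\ell^n\gamma .$$
Hence $\int\alpha=\int\alpha'$ and $2\int\alpha=-\ell^n\int\gamma$ in $\mathbf Z_\ell$. Thus $\langle b,b\rangle=\ell^{-n}\int\alpha=-\frac12\int\gamma$ in $\mathbf Q_\ell/\mathbf Z_\ell$. ∎

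It remains to show that $\int x\cup_1x=0$ whenever $x$ is the reduction of a torsion class in $H^{2d+1}(X,\mathbf Z_2(d))$. This follows from the Wu formula:

**(W)** *There is $v\in H^{2d}(X,\mathbf Z_2(d))$ such that $\int x\cup_1x=\int v\cup x$ for all $x\in H^{2d+1}(X,\mathbf Z/2(d))$.*

Indeed, the product of $v$ with a torsion class is a torsion element of $\mathbf Z_2$, hence zero.

## 3. Surfaces in characteristic 2

Let $p=2$ and $d=1$. Write $\nu(r)=\Omega^r_{\log}$ and $\omega=\Omega^2$, and let $C$ be the Cartier operator. Recall that $d\log$ identifies $\mathcal O^\times/\mathcal O^{\times2}$ with $\nu(1)$, that $\nu(2)=\ker(1-C:\omega\to\omega)$, and that $C(a^2\eta)=aC(\eta)$.

For a nowhere vanishing local 2-form $\eta$, define
$$\Phi(\eta)=a^2\eta,\qquad\text{where }C(\eta)=a\eta .$$
Then $C\Phi(\eta)=aC(\eta)=\Phi(\eta)$, so $\Phi(\eta)\in\nu(2)$. Also $\Phi(h^2\eta)=\Phi(\eta)$ for every unit $h$. So $\Phi$ is a map of sheaves
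$$\Phi:P\longrightarrow\nu(2),\qquad P=\omega^\times/\mathcal O^{\times2},$$
where $P$ is the $\nu(1)$-torsor with class $c_1(\omega)\bmod2$.

In étale coordinates $s,t$ we have $C(f\,ds\wedge dt)=(f_{st})^{1/2}ds\wedge dt$, with subscripts denoting partial derivatives. Hence $\Phi(f\,ds\wedge dt)=(f_{st}/f)\,ds\wedge dt$. The Leibniz rule gives
$$\frac{(fg)_{st}}{fg}=\frac{f_{st}}f+\frac{g_{st}}g+\frac{f_sg_t+f_tg_s}{fg},$$
and the last term is the coefficient of $d\log f\wedge d\log g$. So $\Phi$ is a quadratic refinement of the wedge product. Writing the action on $P$ additively,
$$\Phi(\eta+m+m')+\Phi(\eta+m)+\Phi(\eta+m')+\Phi(\eta)=m\wedge m'.\tag{2}$$

**Proposition 2.** *For every $x\in H^2(X,\nu(1))$, we have $x\cup_1x=c_1(\omega)\cup x$ in $H^3(X,\nu(2))$.*

*Proof.* Represent $x$ by a cocycle, and use the usual vertex notation for cofaces. Choose $\eta\in G^0(P)$ and write $\eta_1=\eta_0+a_{01}$. The cocycle $a$ represents $c_1(\omega)$.

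Put $q_i(m)=\Phi(\eta_i+m)+\Phi(\eta_i)$. By (2),
$$q_0(m)+q_0(m')=q_0(m+m')+m\wedge m',\qquad q_1(m)=q_0(m)+a_{01}\wedge m .$$
Define a 2-cochain by $Q_{012}=q_0(x_{012})$. Since $x_{013}+x_{123}=x_{023}+x_{012}$,
$$\begin{aligned}(\delta Q)_{0123}&=q_1(x_{123})+q_0(x_{013})+q_0(x_{023})+q_0(x_{012})\\&=a_{01}\wedge x_{123}+x_{013}\wedge x_{123}+x_{023}\wedge x_{012}.\end{aligned}$$
The first term is $a\cup x$. The other two are Steenrod's formula for $x\cup_1x$. ∎

This proves (W) with $v=c_1(\omega)$, and hence **the theorem for surfaces in characteristic 2**.

Poonen and Rains [PR] use a torsor of quadratic refinements in a similar way, for self cup products in degree one.

## 4. Odd characteristic

Let $p$ be odd and $d$ arbitrary. Then $x\cup_1x=\mathrm{Sq}^{2d}x$ in $H^*(X,\mathbf F_2)$. We use the classical embedding argument from topology.

Suppose first that there is a closed immersion $i:X\to\mathbf P^m_k$. Let $\lambda_j$ be the Chern roots of its normal bundle, and let $\varpi\in H^1(k,\mathbf F_2)$ be the class of $-1$. Thom's formula for a closed immersion reads
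$$\mathrm{Sq}(i_*y)=i_*(\mathrm{Sq}(y)\,w),\qquad w=\prod_j(1+\varpi+\lambda_j).$$
This is the Cartan formula applied to the Thom class; see [Be, Lemma 2.4 and Theorem 2.5].

Let $R\subset H^*(X,\mathbf F_2)$ be the subring generated by Chern classes and by $H^*(k,\mathbf F_2)=\mathbf F_2[\epsilon]/\epsilon^2$. It is stable under $\mathrm{Sq}$ by the splitting principle, because $\mathrm{Sq}\,\lambda=\lambda(1+\varpi+\lambda)$ for a first Chern class $\lambda$. Since $\mathrm{Sq}$ is injective and $R$ is finite, there is $a\in R$ with $\mathrm{Sq}\,a=w^{-1}$.

By duality there is $v'\in H^*(\mathbf P^m_k,\mathbf F_2)$ with $\int\mathrm{Sq}\,z=\int v'z$ for all $z$. Therefore
$$\int_X\mathrm{Sq}\,x=\int_X\mathrm{Sq}(ax)\,w=\int_{\mathbf P^m}\mathrm{Sq}(i_*(ax))=\int_X(i^*v')\,a\,x .$$
The class $(i^*v')a$ lies in $R$. Its component of degree $2d$ is a polynomial in Chern classes, so it lifts to $\mathbf Z_2(d)$. This proves (W) for projective $X$, and in particular for all surfaces.

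If $X$ is not projective, Gabber's theorem [IT, Theorem 2.1] gives a generically finite map $X'\to X$ of odd degree, with $X'$ smooth, projective and connected. Pullback preserves torsion classes and the number $\int x\cup_1x\in\mathbf F_2$. So the required vanishing on $X$ follows from that on $X'$.

## 5. Higher dimension in characteristic 2

Now let $p=2$, $d\ge2$ and $N=2d$. Regard $X$ as a smooth $\mathbf F_2$-scheme. We will map $X$ into a universal family of $N$-dimensional zero loci. The cohomology of $\nu(d)$ on this family vanishes below degree $d$, and consists of Chern classes in degree $d$. An obstruction argument then gives (W).

### 5.1. An obstruction lemma

**Lemma 3.** *Let $b:M\otimes M\to M'$ be a symmetric pairing of sheaves of $\mathbf F_2$-vector spaces on a site. Suppose $\mathrm{Ext}^j_{\mathbf F_2}(M,M')=0$ for $j<d$. Then there is $v\in\mathrm{Ext}^d_{\mathbf F_2}(M,M')$ such that, after any pullback to $X_{\text{ét}}$, we have $x\cup_1x=v\circ x$ for all $x\in H^{d+1}(X,M)$.*

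*Proof.* Let $\tau=1+\text{swap}$ on $M\otimes M$. The map $m\mapsto m\otimes m$ identifies $M$ with $\ker\tau/\operatorname{im}\tau$. A symmetric map $\varphi:M\otimes M\to I$ has an additive *diagonal* $m\mapsto\varphi(m\otimes m)$. If $I$ is injective, then every map $M\to I$ is such a diagonal, and a symmetric map with zero diagonal has the form $\psi\tau$.

Take an injective resolution $(I^\bullet,\partial)$ of $M'$, and write $\partial b_{-1}$ for $b$. We construct $b_j:M\otimes M\to I^j$ for $0\le j<d$, with
$$b_j\tau=\partial b_{j-1}.$$
Given the earlier maps, $\partial b_{j-1}$ is symmetric and its diagonal is a cocycle in $\mathrm{Hom}(M,I^j)$. For $j<d$ it is a coboundary (zero if $j=0$). Adding a symmetric map to $b_{j-1}$ makes this diagonal zero without changing $b_{j-1}\tau$. So $b_j$ exists. Let $v$ be the class of the diagonal of $\partial b_{d-1}$.

For a cocycle $x\in G^{d+1}(M)$, put $y_i=x\cup_ix$, with values in $M\otimes M$. Steenrod's formulas give $\delta y_i=\tau y_{i-1}$ and $y_{d+1}=x\otimes x$. In the double complex $G^\bullet(I^\bullet)$, the sum telescopes:
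$$(\delta+\partial)\sum_{j=0}^{d-1}b_j(y_{j+2})=b(y_1)+\partial b_{d-1}(x\otimes x).\qquad∎$$

### 5.2. Differential forms

A morphism of $\mathbf F_2$-schemes is *relatively perfect* if its square with the two Frobenius maps is Cartesian. Such morphisms are formally étale. Say that $U$ has *rank $n$* if it locally has a relatively perfect map $(y_1,\dots,y_n)$ to $\mathbf A^n_{\mathbf F_2}$; we call the $y_i$ *coordinates*. For example, a smooth scheme of relative dimension $n$ over a perfect scheme has rank $n$.

On such a scheme, functions are coordinates exactly when their differentials form a basis of $\Omega^1$. The sheaves $Z\Omega^r$ and $B\Omega^r$ of closed and exact forms are vector bundles, with $\mathcal O$ acting through Frobenius. There are exact sequences
$$0\to B\Omega^r\to Z\Omega^r\xrightarrow{C}\Omega^r\to0,\qquad 0\to Z\Omega^r\xrightarrow{\iota}\Omega^r\to B\Omega^{r+1}\to0,\tag{3}$$
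and, in the étale topology,
$$0\to\nu(r)\to Z\Omega^r\xrightarrow{\iota-C}\Omega^r\to0.\tag{4}$$

**Kato's duality** ([Ka, Theorem 4.3]; see also [KS, §2]). *On the category of relatively perfect schemes over $\mathbf A^N_{\mathbf F_2}$, with the étale topology, the wedge product induces an isomorphism*
$$\nu(r)\cong R\mathcal Hom_{\mathbf F_2}(\nu(N-r),\nu(N)).$$
By localization, the same holds over any scheme of rank $N$.

We also need forms on mildly singular schemes. All closed sets below are locally defined by finitely many equations. Say that $\Lambda$ has *depth $\ge e$* if $\mathcal H^q_\Lambda(\mathcal O)=0$ for $q<e$.

Let $P$ have rank $N+c$, and let $W\subset P$ be the zero scheme of a section $s$ of a vector bundle $E$ of rank $c$. Let $\Sigma\subset W$ be the locus where $ds:E^\vee|_W\to\Omega^1_P|_W$ has rank less than $c$. Its complement $j:W^\circ\hookrightarrow W$ has rank $N$. For $r\le d$ and $F\in\{\Omega^r,Z\Omega^r,B\Omega^r\}$, put $F_W=j_*F$.

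**Lemma 4.** *Suppose $\Sigma$ has depth $\ge N+1$ in $W$, and let $r\le d$.*

*(a) $\Omega^r_W$ is the sheaf of Kähler $r$-forms. It is resolved by the Koszul complex of $ds$,*
$$K^r=[\Gamma^rE^\vee\to\Gamma^{r-1}E^\vee\otimes\Omega^1_P\to\dots\to\Omega^r_P]|_W,$$
*where $\Gamma^i$ denotes divided powers.*

*(b) The sequences (3) remain exact on $W$ for forms of degree at most $d$.*

*(c) If $\Lambda\subset W$ has depth $\ge e$, then $\mathcal H^q_\Lambda(F_W)=0$ for $q<e-r$.*

*Proof.* The complex $K^r$ consists of vector bundles in degrees $[-r,0]$. Its $\mathcal H^0$ is the sheaf of Kähler forms, and it is a resolution on $W^\circ$. Its local cohomology along $\Lambda$ vanishes below degree $e-r$.

For $\Lambda=\Sigma$ this bound is at least 3. So $K^r\to Rj_*\Omega^r$ is an isomorphism on cohomology sheaves in degrees $\le1$. This proves (a), and (c) for $\Omega^r$.

Now induct on $r$, starting from $B\Omega^0=0$. Whenever (c) holds for $F$, we have $R^1j_*F=\mathcal H^2_\Sigma(F_W)=0$. Thus (c) for $B\Omega^r$ gives exactness of the first sequence, and hence (c) for $Z\Omega^r$. This in turn gives exactness of the second sequence, and (c) for $B\Omega^{r+1}$. ∎

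We will repeatedly use the following consequence of (3) and the five lemma, for forms of degree at most $d$.

**(†)** A pullback that is an isomorphism on all cohomology of $\Omega^r$ for $r\le m$ is also one for $Z\Omega^r$, $r\le m$, and for $B\Omega^r$, $r\le m+1$.

This applies equally to cohomology with supports, and to weight zero parts under a torus.

### 5.3. An ambient space

**Lemma 5.** *There are a smooth connected $\mathbf F_2$-scheme $Y$ of finite type, possibly non-separated, smooth locally closed subschemes $X\subset X_1\subset Y$ with $X$ closed in $X_1$, and a vector bundle $E$ on $Y$, such that:*

*(a) $E|_X$ is the sum of normal bundles $\mathcal N_{X/X_1}\oplus\mathcal N_{X_1/Y}|_X$;*

*(b) $H^q(Y,\Omega^d)=H^q(Y,Z\Omega^d)=0$ for $q<d$, and $H^d(Y,Z\Omega^d)$ is spanned by products of Chern classes.*

*Proof.* Call a smooth scheme *good* if, for $q\le N$, the group $H^q(\Omega^r)$ vanishes for $q\ne r$ and is spanned over $\mathbf F_2$ by products of Chern classes for $q=r$. We first immerse $X$ in a good scheme $Y_0$. For projective $X$, take a projective space. In general we use a toric prevariety, as in [Wł].

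Cover $X$ by finitely many affine opens. Their complements are Cartier divisors $D_i$. Let $\tilde X\to X$ be the torsor of trivializations of $\mathcal O,\mathcal O(D_1),\mathcal O(D_2),\dots$, under a split torus $T$. The canonical sections of the $\mathcal O(D_i)$ show that $\tilde X$ is quasi-affine. So finitely many homogeneous functions immerse it in some $\mathbf A^m$.

Include among these functions the unit given by $1\in\Gamma(X,\mathcal O)$. Multiplying by its powers, arrange that all weights $\chi_i$ have first coordinate 1. Repeat each function $N+2$ times. The open set $O\subset\mathbf A^m$ where $T$ acts freely then contains $\tilde X$ and has complement of codimension at least $N+2$. Put $Y_0=O/T$.

For $q\le N$ we have $H^q(O,\mathcal O)=H^q(\mathbf A^m,\mathcal O)$. In this range, $\mathcal O_{Y_0}$ therefore has only the constants as cohomology, and $\mathcal O(-\chi)$ has none if $\chi$ is a nonempty sum of the $\chi_i$. The Koszul resolutions of $\Omega^r$ given by the Euler sequence
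$$0\to\Omega^1\to\bigoplus\mathcal O(-\chi_i)\to\mathcal O^{\dim T}\to0$$
now show that $Y_0$ is good.

The bundle $\mathcal N_{X/Y_0}$ is a quotient of $T_{Y_0}|_X$. This lifts $X$ to a Grassmann bundle $Y\to Y_0$, with universal quotient $\mathcal Q$. Put $X_1=X\times_{Y_0}Y$ and $E=T_{Y/Y_0}\oplus\mathcal Q$. Then (a) holds, and $Y$ is good by Leray–Hirsch.

Finally, we show by induction on $r$ that $H^q(Y,B\Omega^r)=0$ for $q+r\le N$. If this holds for $r$, then $C$ is injective on $H^q(Y,Z\Omega^r)$ in that range. Chern classes come from $\nu(r)$, where $C=\iota$. Hence $C$ and $\iota$ are equal and bijective in that range, and (3) gives the vanishing for $r+1$. Taking $r=d$ proves (b). ∎

### 5.4. The universal zero locus

We first deform $Y$ to a weighted normal cone of $X$. Choose an open $U\subset Y$ containing $X_1$ as a closed subscheme. Let $I$ and $I_1$ be the ideals of $X$ and $X_1$ in $U$. Glue
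$$\operatorname{Spec}_U\mathcal O_U[t,\,I/t,\,I_1/t^2]$$
to $Y\times\mathbf G_m$ along $U\times\mathbf G_m$, and adjoin all 2-power roots of $t$. Call the result $D$.

Near $X$, choose étale coordinates $(\mathbf x,\mathbf y,\mathbf z)$ with $I=(\mathbf y,\mathbf z)$ and $I_1=(\mathbf z)$. Then $(\mathbf x,\mathbf y/t,\mathbf z/t^2)$ are étale coordinates for $D$ over $\mathbf F_2[t^{1/2^\infty}]$. So $D$ has rank $n=\dim Y=N+c$, where $c$ is the rank of $E$. By Lemma 5(a), its fibre $D_0$ over the origin is the total space of $E|_X$.

Give $t$ weight 1. The same coordinates show that the forms of weight zero on the first chart are exactly the forms on $U$. By Mayer–Vietoris,
$$H^q(D,\Omega^r)_0=H^q(Y,\Omega^r).\tag{5}$$

Pull $E$ back to $D$. Let $P\to D$ be the universal relatively perfect $D$-scheme carrying a section $s$ of $E$. This is the *relative perfection* of the total space of $E$ [Ka, §1], and it has the following explicit description.

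Over an affine open $\operatorname{Spec}R\subset D$ with coordinates $y_i$ and with $E$ trivial, start from $R[s_1,\dots,s_c]$. Write each variable $u$ as $\sum_{\alpha\in\{0,1\}^n}y^\alpha u_\alpha^2$ with new variables $u_\alpha$. Repeat indefinitely and take the union. The derivatives $\partial^\alpha u$ are related to the $u_\alpha^2$ by a unitriangular matrix. Consequently:

**(∗)** Locally, $\mathcal O_P$ is obtained from the polynomial ring of 1-jets $R[s_j,\partial_is_j]$ by repeatedly adjoining free variables and square roots of variables.

Define $W,\Sigma,W^\circ$ from $(P,s)$ as in §5.2. The $c\times n$ matrices of rank less than $c$ form an irreducible set of codimension $N+1$. By (∗), $\Sigma$ is therefore irreducible and has depth $\ge N+1$ in $W$.

The tautological section of $E$ on $D_0$ vanishes transversally along $X$. It defines a relatively perfect map $X\to W^\circ$, whose composite with $W^\circ\to Y$ is the given immersion.

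Let $\mathbb T$ be the perfection of $\mathbf G_m^2$, acting on $W$ by scaling $t$ and $s$. Let $\mathcal S$ be the relatively perfect étale site of $[W^\circ/\mathbb T]$. Its objects are relatively perfect maps $\varphi:V\to W^\circ$. A morphism is a pair $(a:V\to V',\ \lambda\in\mathbb T(V))$ with $\varphi'a=\lambda\varphi$.

The slices of $\mathcal S$ are ordinary relatively perfect sites, so Kato's duality holds on $\mathcal S$. Its cohomology is computed by the simplicial scheme $\mathbb T^\bullet\times W^\circ$. As $\mathbb T$ is diagonalizable, $H^q(\mathcal S,F)$ is the weight zero part $H^q(W^\circ,F)_0$ for $F=\Omega^r$ or $Z\Omega^r$.

The next statement is modelled on Nori's connectivity theorem [No].

**Proposition 6.** *We have $H^q(\mathcal S,\nu(d))=0$ for $q<d$. Every class in $H^d(\mathcal S,\nu(d))$ is a polynomial in Chern classes of vector bundles on $Y$.*

*Proof.* For the scaling of $s$, the functions on $W$ have non-negative weights, with weight zero part $\mathcal O_D$. The bundle $E^\vee$ in $K^r$ has weight 1. So the weight zero part of $K^r$ is $\Omega^r_D$. By (5) and (†),
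$$H^q(W,F_W)_0=H^q(Y,F)\qquad\text{for }F=\Omega^d,\ Z\Omega^d.$$
By Lemma 4(c), $\mathcal H^q_\Sigma(F_W)=0$ for $q\le d$. Hence $H^q(\mathcal S,F)=0$ for $q<d$, and the sequence
$$H^d(Y,F)\to H^d(\mathcal S,F)\to\Gamma(W,\mathcal H^{d+1}_\Sigma(F_W))$$
is exact.

Sequence (4) now gives the vanishing assertion. It also identifies $H^d(\mathcal S,\nu(d))$ with the kernel of $\iota-C$ on $H^d(\mathcal S,Z\Omega^d)$. By Lemma 7 below, every element of this kernel comes from $H^d(Y,Z\Omega^d)$. Lemma 5(b) finishes the proof. ∎

**Proof of (W).** By Kato's duality, $\mathrm{Ext}^q_{\mathcal S}(\nu(d),\nu(N))=H^q(\mathcal S,\nu(d))$, and this vanishes for $q<d$. Lemma 3 gives $v\in H^d(\mathcal S,\nu(d))$ with $x\cup_1x=v|_X\cup x$ for all $x\in H^{d+1}(X,\nu(d))$. By Proposition 6, $v|_X$ is a polynomial in Chern classes. It therefore lifts to $H^{2d}(X,\mathbf Z_2(d))$. ∎

### 5.5. The calculation at a node

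It remains to prove the following.

**Lemma 7.** *The map $\iota-C:\mathcal H^{d+1}_\Sigma(Z\Omega^d_W)\to\mathcal H^{d+1}_\Sigma(\Omega^d_W)$ is injective.*

*Proof.* **Step 1: reduction to the generic point $\xi$ of $\Sigma$.** A section that vanishes at $\xi$ is locally supported on $\Sigma\cap V(g)$, for some function $g$ that is nonzero at $\xi$. This function is defined at a finite stage of (∗), using finitely many roots of $t$. At that stage $W$ is a complete intersection in a smooth scheme, and $\Sigma\cap V(g)$ has codimension at least $N+2$ in it. By flatness, $\Sigma\cap V(g)$ has depth $\ge N+2$. The section is then zero by Lemma 4(c). So we may work in the strict henselization at $\xi$.

**Step 2: a normal form.** Near $\xi$, the functions $y_1,\dots,y_N$, $z=y_{N+1}$ and $s_1,\dots,s_{c-1}$ are coordinates on $P$. In these coordinates, the matrix $(\partial_i\partial_js_c)_{i,j\le N}$ is invertible. Indeed, both conditions are open. In coordinates centred at a geometric point, they hold at the point of $\Sigma$ given by $s_j=y_{N+1+j}$ for $j<c$ and $s_c=\sum_{i\le d}y_iy_{d+i}$.

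Let $A$ be the strict henselization of $V(s_1,\dots,s_{c-1})\subset P$ at $\xi$, and write $s=s_c$. Put $w_i=\partial_is$ for $i\le N$. Then $(w,z)$ are coordinates on $A$, and $A_1=A/(w)$ has the single coordinate $z$. Let $f\in A_1$ be the image of $s$, and put $f'=\partial_zf$ and $S=A_1/(f)$.

The functions $s_1,\dots,s_c,w,\partial_zs$ are part of a system of étale coordinates on the space of 1-jets over $D$. So (∗) has two consequences.

- The sequence $(w,s,\partial_zs)$ is regular in $A$ and cuts out the closed point set-theoretically.
- $\operatorname{Spec}S$ is irreducible. Indeed, the perfection of the local ring $S$ is a filtered colimit of perfections of smooth algebras, hence is normal.

Since $A_1$ is formally étale over $\mathbf F_2[z]$, the $(w)$-adic completion of $A$ is $A_1[[w]]$. There $s=f+q(w)+(\text{order}\ge3)$, where the quadratic form $q$ has non-degenerate polar form. Successive substitutions remove the terms of order at least 3. The form $q$ splits because $A_1$ is strictly henselian. So
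$$\hat A=A_1[[u,u']],\qquad s=f+\sum_{i=1}^du_iu'_i .$$

The rings $A$, $\hat A$ and $A_1[u,u']$ have the same local cohomology at the closed point in question. Lemma 4 applies to the hypersurface $s=0$ in each of them. By Lemma 4(a) and (†), we may replace $A$ by $A_1[u,u']$.

**Step 3: compactification.** We use the Cayley trick. Let $B=\operatorname{Spec}A_1[u]$ and
$$\overline W=\Bigl\{fx_0+\sum u_ix_i=0\Bigr\}\subset\mathbf P^d_B .$$
The chart $x_0\ne0$ is our hypersurface, and $\xi$ is the only point of $\overline W$ where the differential of the equation vanishes.

Let $\Lambda$ be the fibre of $\mathbf P^d_B\to B$ through $\xi$. As a set it is cut out by the regular sequence $(u,f,f')$. So it has depth $\ge d+2$ in $\mathbf P^d_B$ and depth $\ge d+1$ in $\overline W$. Our sheaves are vector bundles away from $\xi$, so $H^d_{\Lambda\setminus\xi}(F)=0$. Hence $H^{d+1}_\xi(F_{\overline W})$ injects into
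$$H(F):=H^{d+1}_\Lambda(\overline W,F_{\overline W}).$$
It suffices to show that $\iota-C$ is injective on $H(Z\Omega^d)$.

We use two vanishing statements on $\mathbf P^d_B$. First, $H^{d+1}_\Lambda$ vanishes on every vector bundle, by depth. Second, $\Omega^a_{\mathbf P^d_B/B}(-m)$ has zero derived direct image on $B$ for $1\le m\le d-a$, by the Euler sequence. It therefore has no cohomology with supports in $\Lambda$.

*(i) The map $C:H(Z\Omega^d)\to H(\Omega^d)$ is injective.* Resolve $\mathcal O_{\overline W}$ by $\mathcal O(-1)\to\mathcal O$. Then $K^r$ is built from the bundles $\Omega^{r-i}_{\mathbf P^d_B}(-i)$ and $\Omega^{r-i}_{\mathbf P^d_B}(-i-1)$. For $r<d$, the second vanishing statement applies to all of these except the untwisted $\Omega^r_{\mathbf P^d_B}$. By (†) and the first statement,
$$H(B\Omega^d)=H^{d+1}_\Lambda(\mathbf P^d_B,B\Omega^d)=0 .$$

*(ii) Restriction to relative forms on $\mathbf P^d_S=V(u,f)\subset\overline W$ gives an injection*
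$$\rho:H(\Omega^d)\hookrightarrow H^{d+1}_\Lambda(\mathbf P^d_S,\Omega^d_{\mathbf P^d_S/S})=S[1/f']/S .$$
Let $K'\subset K^d$ be the subcomplex of forms with at least one factor from $\Omega^1_B$. The two vanishing statements, applied as in (i), give $H^{d+1}_\Lambda(K')=0$.

The quotient $K^d/K'$ is the Koszul complex on $\overline W$ of the relative differential of the equation. On each standard chart, the equation and its $d$ relative partial derivatives are obtained from $(f,u)$ by an invertible linear transformation. So $K^d/K'$ resolves $\Omega^d_{\mathbf P^d_S/S}$, which proves (ii).

**Step 4: conclusion.** Suppose $\zeta\in H(Z\Omega^d)$ satisfies $\iota\zeta=C\zeta$. Let $g\in S[1/f']$ represent $\rho(C\zeta)$.

Modulo exact forms, $\iota=C^{-1}\circ C$, where the inverse Cartier map $C^{-1}:\Omega^d\to\Omega^d/d\Omega^{d-1}$ commutes with restriction. On $\mathbf P^d_S$, both of these relative sheaves have cohomology $S$, concentrated in degree $d$. The projection between them induces the identity of $S$, and $C^{-1}$ induces Frobenius; this follows by base change from $\mathbf P^d_{\mathbf F_2}$. Therefore $g^2-g\in S$.

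Since $S$ is strictly henselian, $g^2-g=h^2-h$ for some $h\in S$. Then $g-h$ is an idempotent of $S[1/f']$. This ring has irreducible spectrum, so $g-h\in\{0,1\}$ and $g\in S$. By (ii) and (i), $\zeta=0$. ∎

This completes the proof of the theorem in all dimensions and characteristics.

## References

- [Be] O. Benoist, *Steenrod operations and algebraic classes*, Tunis. J. Math. 7 (2025), 53–89.
- [Br] W. Browder, *Remark on the Poincaré duality theorem*, Proc. Amer. Math. Soc. 13 (1962).
- [CF] S. Carmeli, T. Feng, *Prismatic Steenrod operations and arithmetic duality on Brauer groups*, arXiv:2507.13471.
- [CSS] J.-L. Colliot-Thélène, J.-J. Sansuc, C. Soulé, *Torsion dans le groupe de Chow de codimension deux*, Duke Math. J. 50 (1983).
- [Fe] T. Feng, *Étale Steenrod operations and the Artin–Tate pairing*, Compos. Math. 156 (2020), 1476–1515.
- [Gr] M. Gros, *Classes de Chern et classes de cycles en cohomologie de Hodge–Witt logarithmique*, Mém. Soc. Math. France 21 (1985).
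- [Il] L. Illusie, *Complexe de de Rham–Witt et cohomologie cristalline*, Ann. Sci. École Norm. Sup. 12 (1979), 501–661.
- [IT] L. Illusie, M. Temkin, *Gabber's modification theorem (log smooth case)*, Astérisque 363–364 (2014), 167–212.
- [Ja] T. Jahn, *The order of higher Brauer groups*, Math. Ann. 362 (2015), 43–54.
- [Ka] K. Kato, *Duality theories for the p-primary étale cohomology I*, in Algebraic and Topological Theories, Kinokuniya, 1986, 127–148.
- [KS] K. Kato, T. Suzuki, *Duality theories for p-primary étale cohomology III*, J. Math. Sci. Univ. Tokyo 26 (2019); arXiv:1810.02218.
- [LLR] Q. Liu, D. Lorenzini, M. Raynaud, *On the Brauer group of a surface*, Invent. Math. 159 (2005), 673–676.
- [Mi] J. S. Milne, *On a conjecture of Artin and Tate*, Ann. of Math. 102 (1975), 517–533; *Values of zeta functions of varieties over finite fields*, Amer. J. Math. 108 (1986), 297–360.
- [No] M. Nori, *Algebraic cycles and Hodge theoretic connectivity*, Invent. Math. 111 (1993).
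- [PR] B. Poonen, E. Rains, *Self cup products and the theta characteristic torsor*, Math. Res. Lett. 18 (2011).
- [St] N. Steenrod, *Products of cocycles and extensions of mappings*, Ann. of Math. 48 (1947).
- [Ta] J. Tate, *On the conjectures of Birch and Swinnerton-Dyer and a geometric analog*, Séminaire Bourbaki, Exp. 306 (1966).
- [Ur] T. Urabe, *The bilinear form of the Brauer group of a surface*, Invent. Math. 125 (1996), 557–585.
- [Wł] J. Włodarczyk, *Embeddings in toric varieties and prevarieties*, J. Algebraic Geom. 2 (1993).
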